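# The minimax regret of discrete denoising, with and without shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** An individual sequence of length $n$ is observed through a known memoryless channel with $q$ outputs. We study the minimax regret against sliding-window denoisers of order $k$ that may shift $m$ times. For every channel on which some full-support input produces the uniform output, including the binary symmetric channel, the regret has exact order $\min\{1,q^k\sqrt{(m+1)/n}\}$, uniformly in $n,k,m$. For every full-rank channel we determine it up to a polynomial in $k$, in terms of maximal output Rényi entropies. The S-DUDE of Moon and Weissman attains these rates. The results are new even for $m=0$, where the known bounds could differ by a factor exponential in $k$.

## 1. Setting and results

### 1.1 The problem

The clean, noisy and reconstruction alphabets $\mathcal X,\mathcal Z,\hat{\mathcal X}$ are finite, and $q=|\mathcal Z|$. The channel matrix $\Pi$ has full row rank and no zero column. The loss is $\Lambda:\mathcal X\times\hat{\mathcal X}\to[0,\Lambda_{\max}]$. Let $\mathcal S$ be the set of maps $s:\mathcal Z\to\hat{\mathcal X}$, called *rules*.

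We assume that the problem is *nontrivial*: there is no rule $s$ such that $s(z)$ minimizes $\Lambda(x,\cdot)$ whenever $\Pi(x,z)>0$. Otherwise the minimax regret is zero. Nontriviality implies $q\ge|\mathcal X|\ge2$.

Throughout, $k\ge0$, $n>4k$, $0\le m<n$, and
$$I=\{k+1,\dots,n-k\},\qquad M=m+1,\qquad N=n/M .$$
The context at $t\in I$ is $C_t=(Z_{t-k}^{t-1},Z_{t+1}^{t+k})$. A sequence of rules $(s_t)_{t\in I}$ is *admissible* if, for every context $c$, it changes at most $m$ times along $\{t:C_t=c\}$. The regret of a denoiser $\hat X$ is
$$\mathrm{Reg}_{k,m}=\frac1{|I|}\Big[\sum_{t\in I}\Lambda(x_t,\hat X_t(Z^n))-\min_{(s_t)\text{ admissible}}\sum_{t\in I}\Lambda(x_t,s_t(Z_t))\Big].$$
The minimax regret is
$$R(n,k,m)=\min_{\hat X}\max_{x^n}\mathbb E\,\mathrm{Reg}_{k,m}.$$
Averaging the denoiser's loss over all $n$ positions, as in [2, Theorem 4], changes the regret by at most $2k\Lambda_{\max}/n$. Our upper bounds absorb this term.

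Full row rank gives a function $\ell(z,s)$ with $\mathbb E_x\ell(Z,s)=\mathbb E_x\Lambda(x,s(Z))$ for all $x,s$. The **S-DUDE** [2] uses an admissible sequence minimizing $\sum_t\ell(Z_t,s_t)$. For $m=0$ it is the **DUDE** [1].

### 1.2 Previous results

The best previous bounds that I know are the following.

- Weissman, Ordentlich, Seroussi, Verdú and Weinberger [1] proved that the DUDE has expected regret $O(\sqrt{kq^{2k}/n})$. They proved almost sure convergence when $kq^{2k}=o(n/\log n)$.
- Moon and Weissman [2, Theorem 4] proved that the S-DUDE has expected regret $O\big(\sqrt{kq^{2k}(m/n)^{1-\delta}}\big)$ for every $\delta>0$, and converges almost surely. Their growth condition forces $(k+1)Mq^{2k}=o(n)$. They also showed that $m=o(n)$ is necessary.
- Viswanathan and Ordentlich [3] proved a lower bound $\Omega(c^k/\sqrt n)$ for $m=0$, where $c$ depends on the channel and the loss. The method uses an i.i.d. input for which two reconstructions are tied. Such an input, with output law $Q$, yields $c=(\sum_z\sqrt{Q(z)})^2$; see Section 4. For the binary symmetric channel with Hamming loss this is less than $2$. At crossover probability $0.01$ it is about $1.28$.
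- Ordentlich, Viswanathan and Weinberger [4] studied adaptation to $k$ for $m=0$, with an additive penalty over the DUDE's bound.

### 1.3 New results

For an input law $p$ write $Q=p\Pi$, and extend $Q$ to words as a product measure. Define the maximal output Rényi entropies
$$H_\alpha=\max_p\frac1{1-\alpha}\ln\sum_zQ(z)^\alpha\qquad(1/2\le\alpha<1),$$
and let $H_1$ be the maximal output Shannon entropy. Set
$$\Psi=\Psi(n,k,m)=\min_{1/2\le\alpha\le1}\Big(\frac{(m+1)e^{2kH_\alpha}}{n}\Big)^{1-\alpha}.$$
Since $0<H_1\le H_\alpha\le\ln q$,
$$\min\{1,e^{kH_1}/\sqrt N\}\le\Psi\le\min\{1,q^k/\sqrt N\}.\tag{1}$$
Unless stated otherwise, positive constants $c,C$ depend only on $\Pi,\Lambda,\ell$.

**Theorem 1 (upper bound).**

(a) For every $x^n$ and $\varepsilon>0$, the S-DUDE satisfies
$$\mathbb E\,\mathrm{Reg}_{k,m}\le C\Psi,\qquad \mathbb P(\mathrm{Reg}_{k,m}>C\Psi+\varepsilon)\le\exp\Big(-\frac{cn\varepsilon^2}{(k+1)^2}\Big).$$
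Its regret tends to zero almost surely, for every clean sequence, whenever $\Psi(n,k_n,m_n)\to0$.

(b) For each $n$, a single denoiser satisfies $\mathbb E\,\mathrm{Reg}_{k,m}\le C\Psi(n,k,m)$ for all $k,m,x^n$ simultaneously.

**Theorem 2 (lower bound for all channels).** $R(n,k,m)\ge(k+2)^{-C}\,\Psi(n,k,m)$.

For the last theorem put
$$\psi(y)=\min\{y,\sqrt{y/N}\},\qquad \Phi(p)=\sum_{c\in\mathcal Z^{2k}}\psi(Q(c)).$$

**Theorem 3 (exact order).** For every full-support $p$ there is $c_p>0$ such that $R(n,k,m)\ge c_p\Phi(p)$ for all $n,k,m$. In particular, if some full-support input has uniform output, then
$$R(n,k,m)\asymp\min\Big\{1,\;q^k\sqrt{\frac{m+1}{n}}\Big\},\tag{2}$$
with constants independent of $n,k,m$.

Formula (2) follows from the first assertion, Theorem 1 and (1). It covers all invertible doubly stochastic channels. For the channels in (2), vanishing worst-case regret is possible **if and only if** $(m+1)q^{2k}=o(n)$, and the S-DUDE then achieves it.

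For a general channel, Theorems 1 and 2 give $R\asymp\sqrt{(m+1)/n}$ for each fixed $k$. They also give the exact exponent when $k\sim a\ln n$ and $m+1=n^{b+o(1)}$:
$$R=n^{-E+o(1)},\qquad E=\max_{1/2\le\alpha\le1}(1-\alpha)(1-b-2aH_\alpha).$$
For channels not covered by (2), I do not determine the remaining polynomial factor in $k$.

The main new ingredient is the choice of priors in the lower bounds. A hard prior needs tied posteriors and many likely contexts, and an i.i.d. prior generally cannot optimize both. We construct dependent priors whose windows are nearly i.i.d. with a prescribed law. Their Bayes denoiser is exactly a single-symbol rule, and their posterior is exactly tied whenever a short pattern appears.

## 2. Proof of Theorem 1

We first remove the logarithmic cost of the shift locations by dyadic chaining.

**Lemma 4.** Let $\xi_1,\dots,\xi_J$ be independent and centered, with $|\xi_j|\le B$. Let $V$ be the maximum of $\sum_i|\sum_{j\in D_i}\xi_j|$ over families of at most $M$ disjoint intervals $D_i$. Then
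$$\mathbb EV\le14B\min\{J,\sqrt{MJ}\}.$$

*Proof.* The case $J\le M$ is trivial. Otherwise take a power of two $h$ with $J/(2M)<h\le J/M$, and pad the sequence with zeros. Write $S_D=\sum_{j\in D}\xi_j$.

Every interval is a disjoint union of dyadic intervals of length $h$ and at most two dyadic intervals of each smaller length. At most $2M$ dyadic intervals of length $h$ meet $[1,J]$. By Cauchy–Schwarz, their total expected contribution is at most $B\sqrt{2MJ}$.

At a length $g<h$, at most $2M$ intervals are used. The sum of $\mathbb ES_D^4$ over all dyadic intervals of length $g$ is at most $3B^4Jg$. By Hölder's inequality, this length contributes at most $B(2M)^{3/4}(3Jg)^{1/4}$ in expectation. Summing over $g$ gives
$$\mathbb EV\le\Big(\sqrt2+\frac{24^{1/4}}{2^{1/4}-1}\Big)B\sqrt{MJ}.\qquad\square$$

Put $A_\alpha=e^{(1-\alpha)H_\alpha}$. If $P$ is the output law of $\Pi^{\otimes j}$ for any input law on $\mathcal X^j$, then
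$$\sum_cP(c)^\alpha\le A_\alpha^{\,j}.\tag{3}$$
This follows by induction, because the law of each output given the previous ones has the form $p\Pi$.

Fix $x^n$ and set $\xi_t(s)=\ell(Z_t,s)-\Lambda(x_t,s(Z_t))$. This is a centered function of $Z_t$, bounded by $B=\max|\ell|+\Lambda_{\max}$. Let
$$\Delta_{k,m}=\max_{(s_t)\text{ admissible}}\Big|\sum_{t\in I}\xi_t(s_t)\Big|.$$
For the S-DUDE, $0\le\mathrm{Reg}_{k,m}\le2\Delta_{k,m}/|I|\le4\Delta_{k,m}/n$.

**Expectation.** Call a context *periodic* if, in some string, it occurs at two positions whose distance lies in $[1,k]$. Partition $I$ into random *cells* as follows.

- A nonperiodic context $c$ gives one cell, $\{t:C_t=c\}$.
- For a periodic context, split this set into $k+1$ cells according to $t\bmod(k+1)$.

Thus the de-interleaving of [1, 2] is applied only to periodic contexts.

For a cell $T$ and a fixed set $T_0$, the event $\{T=T_0\}$ does not depend on $(Z_t)_{t\in T_0}$. Indeed, changing $Z_t$ at a position $t\in T$ preserves $C_t$. It affects only contexts at distance between $1$ and $k$ from $t$. Those positions belong to the cell neither before nor after the change.

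Given $T=T_0$, the variables $(Z_t)_{t\in T_0}$ are therefore independent with their original laws. An admissible sequence has at most $M$ constant pieces on each cell. Apply Lemma 4 to each cell and each rule, and use Jensen's inequality. For every $\alpha\in[1/2,1]$ this gives
$$\mathbb E\Delta_{k,m}\le14B|\mathcal S|\,M^{1-\alpha}\sum_T(\mathbb E|T|)^\alpha.\tag{4}$$

Let $P(c)=|I|^{-1}\sum_t\mathbb P(C_t=c)$. By (3), the nonperiodic cells contribute at most $n^\alpha A_\alpha^{2k}$ to the sum in (4).

If $c$ occurs at two positions at distance $d\le k$, then $c_j=c_{j-d}$ for $1\le j\le k$, $j\ne d$. So $c$ is determined by its left half, $d$ and $c_d$. Each left half therefore corresponds to at most $k(k+1)q$ periodic cells. By concavity and (3), the periodic cells contribute at most
$$n^\alpha\big(k(k+1)q\big)^{1-\alpha}A_\alpha^k\le n^\alpha A_\alpha^{2k}\big(k(k+1)qe^{-kH_1}\big)^{1-\alpha}\le Cn^\alpha A_\alpha^{2k}.$$
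Optimizing over $\alpha$ gives $\mathbb E\Delta_{k,m}\le C_1n\Psi$.

**Concentration.** Changing one noisy symbol changes $\Delta_{k,m}$ by at most $2B(2k+1)$. To see this, keep the rules at positions farther than $k$ from the change. At every other position, copy the rule of the last preceding kept position with the same new context. If there is none, use the first kept position with that context, or a fixed rule if that context has no kept position. The resulting sequence is admissible, and only $2k+1$ summands can have changed.

With $\sigma_k=B(2k+1)\sqrt n$, McDiarmid's inequality [5] gives
$$\mathbb P(\Delta_{k,m}>C_1n\Psi+\sigma_ky)\le e^{-y^2/2}\qquad(y\ge0).\tag{5}$$
If $\Psi\to0$, then $k=O(\log n)$ by (1), so the Borel–Cantelli lemma applies. This proves (a).

**Adaptation.** We use penalized model selection. Extend every admissible sequence to $[1,n]$ by a fixed rule. Put
$$y_{k,m}^2=6\ln(k+1)+4\ln(m+1),\qquad \mathrm{pen}(k,m)=C_1n\Psi+2kB+\sigma_ky_{k,m}.$$
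Choose $k$, $m$ and an admissible sequence to minimize $\sum_{t=1}^n\ell(Z_t,s_t)+\mathrm{pen}(k,m)$.

Let $\Omega=\max_{k,m}(\Delta_{k,m}+2kB-\mathrm{pen}(k,m))_+$. Integrating (5) gives
$$\mathbb E\Omega\le C\sum_{k,m}\sigma_k(k+1)^{-3}(m+1)^{-2}\le C\sqrt n.$$
The true and estimated losses of any candidate differ by at most its penalty plus $\Omega$. Hence, for every $(k,m)$,
$$|I|\,\mathrm{Reg}_{k,m}\le2\,\mathrm{pen}(k,m)+2\Omega+2k\Lambda_{\max}.$$
It follows that
$$\mathbb E\,\mathrm{Reg}_{k,m}\le C\Psi+C\frac{(k+1)(1+y_{k,m})}{\sqrt n}\le C\Psi+C\frac{e^{kH_1}}{\sqrt N}.$$
Together with $\mathrm{Reg}_{k,m}\le\Lambda_{\max}$ and (1), this proves (b). $\square$

## 3. Tied posteriors force regret

The next lemma is a nonasymptotic form of the tie argument of [3], allowing shifts and dependent priors.

Let $X^n$ be random, and write $W_t=Z_{t-k}^{t+k}$. Fix an input law $p$, a rule $s_*$, and symbols $z_*\in\mathcal Z$, $a_*\in\hat{\mathcal X}$. Let $\mathcal W$ be the set of words $(\zeta_{-k},\dots,\zeta_k)$ obtained by prescribing $d$ coordinates, including $\zeta_0=z_*$. Call $t\in I$ *marked* if $W_t\in\mathcal W$.

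**Lemma 5.** Suppose that the following hold, with $\kappa\le1$.

- **(A)** For each $t\in I$, $s_*(Z_t)$ is a Bayes reconstruction of $X_t$ given all of $Z^n$.
- **(B)** Given $Z^n$, the variables $\delta_t=\Lambda(X_t,a_*)-\Lambda(X_t,s_*(z_*))$ at marked positions are independent and centered, with variance at least $\sigma^2$.
- **(C)** $\mathbb P(W_t=\zeta)\ge\kappa Q(\zeta)$ for $t\in I$ and $\zeta\in\mathcal W$.
- **(D)** For each $\zeta\in\mathcal W$ and each subinterval of $I$, the number $J$ of its positions with $W_t=\zeta$ satisfies $\mathbb EJ^2\le\Gamma(\mathbb EJ+(\mathbb EJ)^2)$.

Then
$$R(n,k,m)\ge c\,\sigma^3\kappa\,\Gamma^{-1/2}Q(\mathcal W)q^{-d/2}\,\Phi(p).$$

*Proof.* Split $I$ into at most $M$ intervals of length at most $2N$. Consider a genie that uses $s_*$ at unmarked positions. For each interval $D$ and each $\zeta\in\mathcal W$, it uses whichever of $s_*(z_*)$ and $a_*$ has smaller total loss on the occurrences of $\zeta$ in $D$. This choice is admissible. By (A), $|I|R$ is at least the genie's expected gain over $s_*$.

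Fix $D$ and $\zeta$. Let $S$ be the sum of $\delta_t$ over the $J$ occurrences. Given $Z^n$, we have $\mathbb ES^2\ge\sigma^2J$ and $\mathbb ES^4\le3\Lambda_{\max}^4J^2$. For $J\ge1$, the conditional expected gain is therefore
$$\tfrac12\mathbb E|S|\ge\frac{(\mathbb ES^2)^{3/2}}{2(\mathbb ES^4)^{1/2}}\ge c\sigma^3\sqrt J .$$
By Hölder's inequality, (D) and (C),
$$\mathbb E\sqrt J\ge\frac{(\mathbb EJ)^{3/2}}{(\mathbb EJ^2)^{1/2}}\ge\frac{\min\{\mathbb EJ,\sqrt{\mathbb EJ}\}}{\sqrt{2\Gamma}}\ge\frac{\kappa|D|}{2\sqrt\Gamma}\,\psi(Q(\zeta)).$$
Finally, $b\psi(y)\le\psi(by)\le\sqrt b\,\psi(y)$ for $0\le b\le1$. Thus
$$\sum_{\zeta\in\mathcal W}\psi(Q(\zeta))\ge Q(\mathcal W)\sum_{c\in\mathcal Z^{2k+1-d}}\psi(Q(c))\ge Q(\mathcal W)q^{-d/2}\Phi(p).$$
Summing over $D$ and $\zeta$ finishes the proof. $\square$

This genie changes its entire sliding-window rule at no more than $m$ predetermined times. So Theorems 2 and 3 hold even against that weaker class.

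We will verify (D) using the following criterion.

**Lemma 6.** If $W_t$ and $W_{t'}$ are independent whenever $|t-t'|>5k$, then (D) holds with $\Gamma=10k+1$. If also $\mathbb P(Z_j=z\mid(Z_i)_{i\ne j})\le1-c_0$ always, with $c_0>0$, then (D) holds with $\Gamma$ depending only on $c_0$.

*Proof.* In the expansion of $\mathbb EJ^2$, distant pairs contribute at most $(\mathbb EJ)^2$ and the other pairs at most $(10k+1)\mathbb EJ$. Under the extra assumption,
$$\mathbb P(W_{t'}=\zeta\mid W_t=\zeta)\le(1-c_0)^{\min\{|t-t'|,\,2k+1\}}.$$
The sum of these bounds over $|t-t'|\le5k$ is bounded uniformly in $k$. $\square$

## 4. Preliminaries on priors

Fix a full-support $p$ and a Bayes rule $s_*$ for it. Let $\nu_z(x)=p(x)\Pi(x,z)/Q(z)$.

Let $f$ be a function of some clean symbols, and fix a noisy string. Write $\bar f$ for the mean of $f$ when the $x_j$ are independent with laws $\nu_{z_j}$. Write $f^{(t)}$ for the function of $x_t$ obtained by averaging all other coordinates in this way. Averages of products factor when the factors use disjoint coordinates.

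For $\varphi:\mathcal X\to\mathbb R$ define
$$\tau_{z,a}(\varphi)=\sum_xp(x)\Pi(x,z)\varphi(x)\big[\Lambda(x,a)-\Lambda(x,s_*(z))\big].$$
The letter $\tau$ will always denote one of these functionals that is not identically zero. By the choice of $s_*$, we have $\tau(1)\ge0$.

Suppose the prior has density $F>0$ with respect to $p^{\otimes n}$. The posterior of $X_t$ is then proportional to $\nu_{z_t}F^{(t)}$. So condition (A) says that
$$\tau_{z_t,a}(F^{(t)})\ge0\qquad\text{for all }z^n,\ t\in I,\ a.\tag{6}$$

By nontriviality, there is a symbol $x^\circ$ whose indicator $\chi$ satisfies $\tau(\chi)<0$ for some $\tau$. Let $K\ge0$ be the largest number such that $\tau(1+K\chi)\ge0$ for all $\tau$. Then some $\tau^\circ$ satisfies
$$\tau^\circ(1+K\chi)=0,\qquad\tau^\circ(\chi)<0.\tag{7}$$

Put $\theta_z=\nu_z(x^\circ)$ and $\theta^\circ=p(x^\circ)$. The $Q$-mean of $\theta_z$ is $\theta^\circ$. Full row rank gives $\Pi(x^\circ,\cdot)\ne Q$, so $\theta_z$ is not constant. Let $u$ minimize it and $v$ maximize it. Then
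$$\theta_u<\theta^\circ<\theta_v.$$

**The tied case.** Call $p$ *tied* if $\tau(1)=0$ for some $\tau=\tau_{z_*,a_*}$. Take the i.i.d. prior $p^{\otimes n}$ and prescribe only $\zeta_0=z_*$. Lemmas 5 and 6 give $R\ge c_p\Phi(p)$. This proves Theorem 3 for tied $p$.

A tied full-support law always exists: by (7), the law proportional to $p(1+K\chi)$ is one. Fix one such law. Since $\psi(y)\ge y/\sqrt N$ for $0\le y\le1$, we obtain
$$R(n,k,m)\ge c/\sqrt N.\tag{8}$$
Both $\Psi$ and $\Phi(p)$ are at most $q^k/\sqrt N$. So (8) proves Theorems 2 and 3 for any bounded range of $k$, and we may assume that $k$ is large.

## 5. Proof of Theorem 2

**Choice of input.** Put
$$\Psi(p)=\min_{1/2\le\alpha\le1}N^{\alpha-1}\Big(\sum_zQ(z)^\alpha\Big)^{2k}.$$
The function $\ln\sum_zQ(z)^\alpha$ is continuous, convex in $\alpha$ and concave in $p$. By the minimax theorem, $\max_p\Psi(p)=\Psi$.

Mix a maximizer with the uniform law, giving the latter weight $1/(k+2)$, and call the result $p$. Then
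$$\min_xp(x)\ge\frac c{k+2},\qquad\min_zQ(z)\ge\frac c{k+2},\qquad\Psi(p)\ge e^{-2}\Psi.$$

For a law $V$ on $\mathcal Z$, with entropy $H(V)$, set
$$E(V,\alpha)=2kH(V)+2k\alpha\sum_zV(z)\ln Q(z)-(1-\alpha)\ln N.$$
We have $\psi(y)=\min_\alpha y^\alpha N^{\alpha-1}$, and a type class $V$ contains at least $(2k+1)^{-q}e^{2kH(V)}$ words. Hence, for every type $V$,
$$\Phi(p)\ge(2k+1)^{-q}\exp\min_\alpha E(V,\alpha).$$
Over all laws $V$, the minimax theorem gives
$$\max_V\min_\alpha E=\min_\alpha\max_VE=\ln\Psi(p).$$
Rounding a maximizer to a type changes each coordinate by at most $1/(2k)$, and so changes $E$ by $O(\log(k+2))$. Therefore
$$\Phi(p)\ge(k+2)^{-C}\Psi.\tag{9}$$

**Uniform estimates.** Apply Section 4 to this $p$. Let $\gamma$ be the least nonzero value of $\Pi(x,z)|\Lambda(x,a)-\Lambda(x,a')|$. By (7),
$$(1+K)\theta^\circ\gamma\le(1-\theta^\circ)\Lambda_{\max}.$$
Thus $K\theta^\circ\le C$ and $1-\theta^\circ\ge c$. Full row rank then gives $\|\Pi(x^\circ,\cdot)-Q\|_1\ge c$. Consequently
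$$r:=\frac{\theta_v}{\theta^\circ}=\max_z\frac{\Pi(x^\circ,z)}{Q(z)}\quad\text{satisfies}\quad1+c\le r\le C(k+2).$$
Let $L$ be the least integer with $r^{L-1}\ge k+1$. Then $L=O(\log(k+2))$ and $r^{L-1}\le C(k+2)^2$. For large $k$ we have $2\le L\le k$.

**The prior.** Cut $[1,n]$ into consecutive blocks $D$ of length $L$, leaving fewer than $L$ positions at the end. Use the density
$$F=\prod_D\frac{1+K\theta_v^{1-L}\prod_{j\in D}\chi(x_j)}{1+\epsilon},\qquad\epsilon=K\theta^\circ r^{1-L}\le\frac C{k+1}.$$
The blocks are independent. Each is usually i.i.d. with law $p$, and occasionally is constant and equal to $x^\circ$. For $t\in D$,
$$F^{(t)}\ \propto\ 1+K\chi\prod_{j\in D\setminus\{t\}}\frac{\theta_{z_j}}{\theta_v}.$$
The product lies in $[0,1]$, so (6) holds. This is (A).

Write $\tau^\circ=\tau_{z_*,a_*}$. Define $\mathcal W$ by the $d=2L$ conditions
$$\zeta_{-L}=u,\qquad\zeta_0=z_*,\qquad\zeta_j=v\quad(0<|j|<L).$$
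The symbol $u$ forces marked positions to be at least $L$ apart, so they lie in different blocks. Their clean symbols are therefore conditionally independent, with law proportional to $\nu_{z_*}(1+K\chi)$. By (7), $\delta_t$ is centered. The value $x^\circ$ alone contributes at least $\gamma^2\theta^\circ/(1+K\theta^\circ)$ to its variance. Thus (B) holds with $\sigma^2\ge c/(k+2)$.

Condition (C) holds with $\kappa=(1+\epsilon)^{-(2k+1)}\ge c$. Lemma 6 gives (D) with $\Gamma=10k+1$.

Finally, $Q(v)=\Pi(x^\circ,v)/r\ge c/r$. The bounds on $L$ and $r^{L-1}$ give
$$Q(\mathcal W)q^{-L}=Q(u)Q(z_*)Q(v)^{2L-2}q^{-L}\ge(k+2)^{-C}.$$
Lemma 5 and (9) complete the proof. $\square$

## 6. Proof of Theorem 3

To lose only a constant factor, we need a pattern of bounded size that barely distorts a window of length $2k+1$. We spread the pattern over three short blocks, near the left end, the center and the right end of the window. The two outer blocks enter through mean-zero functions, so a window is distorted only by the few triples that it contains entirely.

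Fix a full-support $p$. By Section 4 we may assume that it is not tied, so $\tau(1)>0$ for every $\tau$.

In this section constants may depend on $p$. We take a sufficiently large prime $L\equiv3\pmod4$, depending only on $p,\Pi,\Lambda$. Constants in $O(\cdot)$ do not depend on $L,n,k,m$. Write $\eta=e^{-cL}$ for a sufficiently small $c>0$.

### Step 1. Three functions of a block

Index a block by $\mathbb Z/L$. For $\mathbf x\in\mathcal X^L$ put
$$\mu(\mathbf x)=\frac1L\sum_j\chi(x_j),\qquad\rho=\tfrac13\min\{\theta^\circ-\theta_u,\ \theta_v-\theta^\circ\},$$
$$g_-=\Big(1-\frac{\mu-\theta_u}{\rho}\Big)_+,\qquad g_+=\Big(1-\frac{\theta_v-\mu}{\rho}\Big)_+.$$

Let $\mathcal R$ be the set of nonzero quadratic residues modulo $L$. It is a Paley difference set: $|\mathcal R|=(L-1)/2$ and $|\mathcal R\cap(\mathcal R+j)|=(L-3)/4$ for $j\ne0$. The *score* of $j$ is $\sum_{i\in\mathcal R+j}\chi(x_i)$.

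Set $g_0(\mathbf x)=\chi(x_j)$ if $j$ is the unique index of maximal score and $\theta_u+\rho\le\mu\le\theta_v-\rho$. In all other cases set $g_0(\mathbf x)=0$.

By Hoeffding's inequality, these functions have the following means, up to errors $O(\eta)$.

| | under $\nu_u^{\otimes L}$ | under $\nu_v^{\otimes L}$ | under $p^{\otimes L}$ |
|---|---|---|---|
| $g_-$ | $1$ | $0$ | $0$ |
| $g_+$ | $0$ | $1$ | $0$ |
| $g_0$ | $0$ | $0$ | not needed |

We now make these values exact. Consider the indicators of the three disjoint events $|\mu-\theta_u|<\rho$, $|\mu-\theta_v|<\rho$ and $|\mu-\theta^\circ|<\rho$. Their means under the three measures form the identity matrix up to $O(\eta)$. Adding linear combinations of them with coefficients $O(\eta)$, we obtain functions $G_-,G_+,G_0$ with **exactly** the tabulated means.

These functions lie between $-O(\eta)$ and $O(1)$. They are invariant under cyclic shifts and depend only on the bits $\chi(x_j)$.

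For a noisy block $\mathbf z$ put
$$y_-(\mathbf z)=\frac{\bar\mu(\mathbf z)-\theta_u}{\rho},\qquad y_+(\mathbf z)=\frac{\theta_v-\bar\mu(\mathbf z)}{\rho}.$$
Since $\bar\mu=L^{-1}\sum_j\theta_{z_j}$, each of $y_\pm$ is either $0$ or at least $c/L$. The following hold for either sign.

- **(P1)** If $y_\pm=0$, then $\bar G_\pm=1$ and $\bar G_\mp=\bar G_0=0$.
- **(P2)** If $y_\pm\le1/2$, then $\bar G_\pm=1-y_\pm+O(\eta)$ and $\bar G_0=O(\eta)$.
- **(P3)** Always, $\bar G_\pm=(1-y_\pm)_++O(L^{-1/2})$, and $G_\pm^{(t)}$ is within $O(1/L)$ of a nonnegative constant.

In (P1), the bits $\chi(x_j)$ have the same joint law as under $\nu_u^{\otimes L}$ or $\nu_v^{\otimes L}$, so the table applies. Property (P2) follows from Hoeffding's inequality. Property (P3) holds because $g_\pm$ is a Lipschitz function of $\mu$.

### Step 2. Calibrating a tie

Let $\lambda$ be the largest number such that
$$\tau_{z_t,a}\big(1+\lambda G_0^{(t)}\big)\ge0\qquad\text{for all }\mathbf z\in\mathcal Z^L,\ t,\ a.\tag{10}$$
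Small positive values satisfy (10), because $p$ is not tied. We claim that $\lambda$ exists and is $O(1)$.

Take $\mathbf z$ equal to $v$ on $\mathcal R$, to $u$ on the nonresidues, and to the noisy symbol of $\tau^\circ$ at index $0$. Fix any clean symbol at index $0$. The score of $0$ has mean $\theta_vL/2+O(1)$, while every other score has mean $(\theta_u+\theta_v)L/4+O(1)$. Also $\mu$ has mean $(\theta_u+\theta_v)/2+O(1/L)$.

Hoeffding's inequality and a union bound give $G_0^{(0)}=\chi+O(\eta)$. So (10) forces $\lambda\le2\tau^\circ(1)/|\tau^\circ(\chi)|$ for large $L$, proving the claim.

By maximality, some constraint in (10) with a nonzero functional is tight. By cyclic invariance we may take its position to be $0$. Thus there are $w\in\mathcal Z^L$, $z_*=w_0$ and $a_*$ such that $\tau_{z_*,a_*}\not\equiv0$ and
$$\tau_{z_*,a_*}\big(1+\lambda G_0^{(0)}\big)=0\qquad\text{at }\mathbf z=w.\tag{11}$$

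### Step 3. The prior

By (8) we may assume $k\ge7L$. Put $h=L(\lfloor k/L\rfloor-1)$, so that
$$k-2L<h\le k-L,\qquad h\ge6L.$$
Cut $[1,n]$ into blocks of length $L$. The fewer than $L$ leftover positions will be i.i.d. with law $p$, independently of everything else. Group the blocks into *chains*, which are maximal sequences of blocks at spacing $h$.

Consider a chain with clean blocks $\mathbf x_1,\dots,\mathbf x_J$. To the triple centered at $i$, for $1<i<J$, attach the weight
$$f_i=\lambda\,G_-(\mathbf x_{i-1})\,G_0(\mathbf x_i)\,G_+(\mathbf x_{i+1}).$$
Then $-\epsilon\le f_i\le O(1)$, where $\epsilon=O(\eta)$. We may assume $\epsilon\le1/10$. Define
$$F_{j,l}=\sum_T\prod_{i\in T}f_i,$$
where $T$ ranges over subsets of $\{j+1,\dots,l-1\}$ whose elements are at least $3$ apart. Thus the triples in each product are disjoint. The empty set contributes $1$, so $F_{j,l}=1$ if $l-j<2$. Otherwise
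$$F_{j,l}=F_{j,l-1}+f_{l-1}F_{j,l-3}=F_{j+1,l}+f_{j+1}F_{j+3,l}.\tag{12}$$

Although the weights can be negative, we have
$$F_{j,l}\ge(1-2\epsilon)F_{j,l-1}>0,\qquad F_{j,l}\ge(1-2\epsilon)F_{j+1,l}>0.\tag{13}$$
This is the usual induction for hard-core partition functions [6]. The inductive hypothesis gives $F_{j,l-3}\le(1-2\epsilon)^{-2}F_{j,l-1}\le2F_{j,l-1}$, and (12) gives the first inequality. The second is symmetric.

Let $F$ be the product of $F_{1,J}$ over all chains. It is positive. Its mean under $p^{\otimes n}$ is $1$, because $G_\pm$ have mean zero. Our prior is $F\,p^{\otimes n}$.

### Step 4. Condition (A)

Let $t$ lie in block $i$ of its chain. Sort the terms of $F_{1,J}$ by the triple, if any, that covers block $i$:
$$F_{1,J}=F_{1,i-1}F_{i+1,J}+f_iF_{1,i-2}F_{i+2,J}+f_{i-1}F_{1,i-3}F_{i+1,J}+f_{i+1}F_{1,i-1}F_{i+3,J}.$$
Terms involving nonexistent triples are omitted. Averaging gives
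$$F^{(t)}\ \propto\ \varphi:=1+\omega\lambda G_0^{(t)}+\omega_-G_+^{(t)}+\omega_+G_-^{(t)},\tag{14}$$
with a positive proportionality factor, where
$$\omega=\frac{\bar F_{1,i-2}\bar F_{i+2,J}}{\bar F_{1,i-1}\bar F_{i+1,J}}\,\bar G_-(\mathbf z_{i-1})\bar G_+(\mathbf z_{i+1}),$$
$$\omega_-=\lambda\frac{\bar F_{1,i-3}}{\bar F_{1,i-1}}\,\bar G_-(\mathbf z_{i-2})\bar G_0(\mathbf z_{i-1}),\qquad
\omega_+=\lambda\frac{\bar F_{i+3,J}}{\bar F_{i+1,J}}\,\bar G_0(\mathbf z_{i+1})\bar G_+(\mathbf z_{i+2}).$$
By (13), the three fractions lie in $(0,1+O(\eta)]$. So $\omega$ and $\omega_\pm$ lie between $-O(\eta)$ and $O(1)$, and
$$1/2\le\varphi\le O(1).\tag{15}$$

Now let $t\in I$, so that blocks $i\pm1$ exist. Let $\tau=\tau_{z_t,a}$ be nonzero. If $0\le\omega\le1$, then (10) gives
$$\tau\big(1+\omega\lambda G_0^{(t)}\big)\ge(1-\omega)\tau(1).\tag{16}$$
Put $y=\max\{y_-(\mathbf z_{i-1}),\,y_+(\mathbf z_{i+1})\}$. There are three cases.

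*Case $y=0$.* By (P1), $\omega_\pm=0$, and $\bar f_{i\pm2}=0$ whenever these triples exist. By (12), the fraction in $\omega$ equals $1$. So $\omega=1$, and $\tau(\varphi)\ge0$ by (10).

*Case $0<y\le1/2$.* Here $y\ge c/L$. By (P2), $\omega_\pm=O(\eta)$ and $0\le\omega\le1-y+O(\eta)$. By (16), for large $L$,
$$\tau(\varphi)\ge c\,\tau(1)/L-O(\eta)>0.$$

*Case $y>1/2$.* By (P3), $-O(\eta)\le\omega\le2/3$ for large $L$. So the first two terms of $\varphi$ contribute at least $\tau(1)/3-O(\eta)$. By (P3) again, each of the last two terms is within $O(1/L)$ of a nonnegative constant. Hence
$$\tau(\varphi)\ge\tau(1)/3-O(1/L)>0.$$

This proves (6), and therefore (A). From now on $L$ is fixed.

### Step 5. Condition (B)

Define $\mathcal W$ by the $d=6L-2$ conditions
$$\zeta_{j-h}=u,\quad\zeta_j=w_{j\bmod L},\quad\zeta_{j+h}=v\quad(|j|<L),\qquad\zeta_{-h-L}=v.$$
If a marked position lies in block $i$, then $\mathbf z_{i-1}=u^L$ and $\mathbf z_{i+1}=v^L$. Moreover, $\mathbf z_i$ is the cyclic shift of $w$ that places index $0$ at the marked position.

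The last condition defining $\mathcal W$ prevents two marked positions from sharing a block. Two marked blocks of one chain cannot be at distance $2$, since the block between them would equal both $u^L$ and $v^L$. They cannot be adjacent, since $w$ would then equal both $u^L$ and $v^L$. So marked blocks of a chain are at least $3$ apart.

Average $F$ over the unmarked coordinates, using the laws $\nu_{z_j}$. For a marked block $i$, each of $f_{i-2},f_{i-1},f_{i+1},f_{i+2}$ has a factor on block $i-1$ or $i+1$ whose average is zero by (P1). These two blocks contain no marked position. Every term containing one of these four weights therefore vanishes.

In the remaining terms, the triples centered at marked blocks can be included or omitted freely. The triple at a marked position $t$ contributes $\lambda G_0^{(t)}(x_t)$. So the average is proportional to
$$\prod_{t\text{ marked}}\big(1+\lambda G_0^{(t)}(x_t)\big).$$
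The marked clean symbols are thus conditionally i.i.d. Their law is proportional to $\nu_{z_*}(1+\lambda G_0^{(0)})$, with the average taken at $w$. By (11), $\delta_t$ is centered. By (15) and $\tau_{z_*,a_*}\not\equiv0$, its variance is a positive constant. This proves (B).

### Step 6. Conditions (C) and (D)

Let $U$ be a union of blocks. Averaging $F$ with respect to $p$ outside $U$ removes every term containing a triple with an end block outside $U$, because $G_\pm$ have mean zero.

Let $U_t$ be the union of the blocks meeting $[t-k,t+k]$. It is an interval of length less than $2k+2L<2h+6L$. A triple spans $2h+L$ positions, so $U_t$ contains at most five triples. Their middle blocks are consecutive in $[1,n]$, so they belong to different chains because $h\ge6L$.

The marginal density on $U_t$ is therefore a product of at most five factors $1+f$. It is at least $0.9^5>1/2$. Passing through the channel gives (C) with $\kappa=1/2$.

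If $|t-t'|>5k$, the distance between $U_t$ and $U_{t'}$ exceeds $2h$. No triple then has one end in each, and the marginal density on $U_t\cup U_{t'}$ factors. Hence $W_t$ and $W_{t'}$ are independent.

Finally, the law of $Z_j$ given all other noisy symbols is proportional to $\sum_xp(x)\Pi(x,\cdot)F^{(j)}(x)$. By (14) and (15), it gives every symbol probability at least some $c_0>0$. The same is immediate at leftover positions. Since $q\ge2$, Lemma 6 gives (D) with constant $\Gamma$.

The quantities $\sigma,\kappa,\Gamma,d$ and $Q(\mathcal W)$ are all independent of $n,k,m$. Lemma 5 therefore yields $R(n,k,m)\ge c_p\Phi(p)$. $\square$

## References

[1] T. Weissman, E. Ordentlich, G. Seroussi, S. Verdú and M. J. Weinberger, Universal discrete denoising: known channel, *IEEE Trans. Inform. Theory* 51 (2005).

[2] T. Moon and T. Weissman, Discrete denoising with shifts, *IEEE Trans. Inform. Theory* 55 (2009); arXiv:0708.2566.

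[3] K. Viswanathan and E. Ordentlich, Lower limits of discrete universal denoising, *IEEE Trans. Inform. Theory* 55 (2009).

[4] E. Ordentlich, K. Viswanathan and M. J. Weinberger, Twice-universal denoising, *IEEE Trans. Inform. Theory* 59 (2013).

[5] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press, 1989.

[6] A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
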